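\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{Cor}{Main Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inc}{\mbox{\tt I}}

\begin{document}

\title{On compact generalized polygons of arbitrary gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a compact, totally disconnected, thick generalized $n$-gon for every $n\geq 3$. So the restrictions on $n$ which hold for finite polygons, Moufang polygons and finite-dimensional compact connected polygons have no analogue for compact polygons in general. We also determine which geometries occur as closed subgeometries, and which as finite continuous epimorphic images, of compact totally disconnected $n$-gons.
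\end{abstract}

\section{Introduction}

Generalized $n$-gons are the thick spherical buildings of rank two. A free construction of Tits (\cite{Tit:77}) shows that they exist for all $n$. However, three basic theorems say that only a few values of $n$ survive under natural extra hypotheses. Let $n\geq 3$. A finite $n$-gon has $n\in\{3,4,6,8\}$ by Feit and Higman (\cite{Fei-Hig:64}). The same holds for a Moufang $n$-gon by Tits and Weiss (\cite{Tit:76}, \cite{Wei:79}). A compact connected $n$-gon of finite dimension has $n\in\{3,4,6\}$ by Knarr and Kramer (\cite{Kna:90}, \cite{Kra:94}).

The compact totally disconnected polygons are missing from this list. They are the non-archimedean counterparts of the connected ones, and each of them is the limit of a tower of epimorphisms between finite geometries. Under the Moufang condition, both epimorphisms and compactness lead to affine buildings. Struyve (\cite{Str:11}) showed that the epimorphisms of a Moufang building defined over a field come from valuations, and that the indecomposable ones come from $\mathbb{R}$-buildings. Grundh\"ofer, Kramer, Van Maldeghem and Weiss (\cite{GKMW:12}) showed that an infinite compact totally disconnected Moufang polygon lies at infinity of a locally finite affine building, so that $n\in\{3,4,6\}$.

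This raises the question of how much of this rigidity is due to compactness alone, and first of all whether there is a Feit--Higman theorem for compact polygons. To our knowledge no infinite compact $n$-gon with $n\notin\{3,4,6\}$ was known, and no value of $n$ had been excluded.

We show that every $n$ occurs. Moreover, one can prescribe a closed subgeometry and countably many finite epimorphic images, subject only to the evident conditions on girth and diameter. The exact statements are in Section~\ref{section:main}. The proofs are combinatorial and self-contained.

\section{Preliminaries}

An integer $n\geq 3$ is fixed throughout.

\subsection{Geometries and morphisms}

A \emph{geometry} $\Gamma=(\cP,\cL,\inc)$ consists of disjoint sets $\cP$ of \emph{points} and $\cL$ of \emph{lines}, and an \emph{incidence relation} $\inc\subset\cP\times\cL$. We regard it as a bipartite graph, whose vertices are the \emph{elements} and whose edges are the \emph{flags}. We write $\Gamma(x)$ for the set of elements incident with $x$.

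A \emph{path} of \emph{length} $l$ is a sequence $(x_0,\dots,x_l)$ in which consecutive elements are incident. It is \emph{closed} if $x_0=x_l$, and it \emph{stammers} if $x_i=x_{i+2}$ for some $i$. A \emph{circuit} is a closed path of length $l\geq4$ with $x_0,\dots,x_{l-1}$ distinct. The distance $d(x,y)$ and the diameter are those of the graph.

A \emph{morphism} sends points to points, lines to lines and flags to flags. It is an \emph{epimorphism} if it is surjective on elements and on flags. A morphism $\phi:\Gamma\to\Gamma'$ is \emph{locally surjective} if it maps $\Gamma(x)$ onto $\Gamma'(\phi(x))$ for every element $x$.

The \emph{product} $\Gamma\times\Gamma'$ has point set $\cP\times\cP'$ and line set $\cL\times\cL'$. Two of its elements are incident if they are incident in both coordinates.

\subsection{Generalized polygons}

A \emph{partial $n$-gon} is a geometry without circuits of length less than $2n$. We call a geometry \emph{$n$-complete} if it contains a flag and has diameter at most $n$. A \emph{generalized $n$-gon} is an $n$-complete partial $n$-gon in which each set $\Gamma(x)$ has at least three elements. Our general reference is~\cite{Mal:98}.

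Two elements \emph{match} if they are of the same type (point or line) and $n$ is odd, or of different types and $n$ is even.

\begin{lemma}\label{lemma:complete}
A geometry containing a flag is $n$-complete if and only if any two matching elements are the ends of a path of length exactly $n-1$. The product of two $n$-complete geometries is $n$-complete, and both projections are locally surjective epimorphisms.
\end{lemma}
\proof
Under either condition every element lies in a flag. If the diameter is at most $n$, then by parity the distance between matching elements is one of $n-1,n-3,\dots$, and a shortest path can be lengthened by stammering. Conversely, if $x$ and $y$ do not match, then an element incident with $x$ matches $y$, so $d(x,y)\leq n$.

Two paths of length $n-1$ starting at elements of the same type form a path in the product. Hence the product is $n$-complete. The claim about the projections holds because each factor has points and lines, all lying in flags. \qed

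\subsection{Compact polygons}

A geometry is \emph{compact} if $\cP$ and $\cL$ are compact metrizable spaces and $\inc$ is closed in $\cP\times\cL$. It is \emph{profinite} if in addition $\cP$ and $\cL$ are totally disconnected. Finite geometries carry the discrete topology.

An \emph{embedding} of compact geometries is a continuous injective morphism which also preserves non-incidence. It identifies its domain with a closed induced subgeometry of its target.

A \emph{compact $n$-gon} is a generalized $n$-gon which is a compact geometry.

\begin{rem} \rm
This is the usual notion, see~\cite{Bur-Spa:87},~\cite{Gru-Mal:90} and~\cite{Kra:94}. The geometric operations are automatically continuous. Indeed, the map sending two elements at distance $n-1$ to the shortest path between them has a closed graph and a compact target.
\end{rem}

\subsection{Known results on compact polygons and their epimorphisms}

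The polygon at infinity of a locally finite thick affine building of type $\widetilde{\mathsf{A}}_2$, $\widetilde{\mathsf{C}}_2$ or $\widetilde{\mathsf{G}}_2$ is profinite (\cite{Gru-Mal:90}). It maps continuously onto the residue of each special vertex. By~\cite{GKMW:12} all infinite profinite Moufang polygons are of this form. In particular there is no infinite profinite Moufang octagon. Berenstein and Kapovich (\cite{Ber-Kap:12}) constructed thick $\mathbb{R}$-buildings for all finite dihedral groups, but these are not locally compact.

The closest predecessor of the present paper is the work of Grundh\"ofer (\cite{Gru:88}) on the case $n=3$. He described the compact disconnected projective planes as inverse limits of finite geometries, and we adopt this point of view. He also proved that every finite plane is a continuous epimorphic image of an infinite such plane, and that some of these planes have no continuous epimorphism onto a finite plane.

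B\"odi and Kramer (\cite{Bod-Kra:95}) proved that a continuous epimorphism between compact $n$-gons is injective or locally constant. In the second case its image is finite. Epimorphisms which lower the gonality were studied, without topology, by Gramlich and Van Maldeghem (\cite{Gra-Mal:00}).

\section{Statement of the main results and corollaries}\label{section:main}

The first Main Result settles the existence question.

\begin{Theorem}
For every $n\geq3$ there is a compact generalized $n$-gon $\Pi$ such that the point set, the line set and all the sets $\Pi(x)$ are homeomorphic to the Cantor set.
\end{Theorem}

The second Main Result says that such a polygon can be inserted between a given geometry of large girth and given finite geometries of small diameter.

\begin{Theorem}
Let $\Delta$ be a profinite partial $n$-gon, possibly empty. Let $\Gamma_1,\Gamma_2,\dots$ be finite $n$-complete geometries, and let $\psi_j:\Delta\to\Gamma_j$ be continuous morphisms. Then there exist a compact $n$-gon $\Pi$ as in Main Result~1, an embedding $\iota:\Delta\to\Pi$, and continuous locally surjective epimorphisms $\phi_j:\Pi\to\Gamma_j$ such that $\phi_j\circ\iota=\psi_j$ for all $j$.
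\end{Theorem}

This determines the possible subgeometries and finite images.

\begin{Cor}
A compact geometry embeds in a profinite generalized $n$-gon if and only if it is a profinite partial $n$-gon. A finite geometry is a continuous epimorphic image of a profinite generalized $n$-gon if and only if it is $n$-complete.
\end{Cor}

\begin{Cor}
For every $n\geq 3$ there is a single profinite generalized $n$-gon $\Pi$ with the following properties.
\begin{enumerate}[(a)]
\item Every finite partial $n$-gon embeds in $\Pi$.
\item Every finite generalized $k$-gon with $3\leq k\leq n$ is a continuous epimorphic image of $\Pi$.
\item Every finite generalized $n$-gon is a continuous retract of $\Pi$.
\end{enumerate}
\end{Cor}

For example, there is a compact projective plane which has every finite projective plane both as a subplane and as a continuous image. There is also a compact octagon which retracts onto every finite Ree--Tits octagon. By (a), any universal statement about incidence which holds in all compact $n$-gons holds in all generalized $n$-gons.

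\begin{rem} \rm
The $\Gamma_j$ cannot be allowed to be infinite compact $n$-gons, by the theorem of B\"odi and Kramer. Together with the theorem of Feit and Higman, it also shows that for $n\notin\{3,4,6,8\}$ every continuous epimorphism from $\Pi$ onto a compact $n$-gon is an isomorphism. Our construction gives no control over the automorphism group of $\Pi$.
\end{rem}

\section{Reduction to finite geometries}\label{section:reduction}

We will obtain $\Pi$ as an inverse limit of finite $n$-complete geometries, chosen so that no short circuit lifts all the way up the tower. The circuits cannot simply be treated one by one, because removing one of them multiplies the number of lifts of the others. So we need to remove all the lifts of a circuit at once.

A \emph{pattern} in a geometry $\Gamma$ is a sequence $V=(V_0,\dots,V_r)$ of pairwise disjoint sets of elements, where $r+1$ is even and
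$$4\leq r+1\leq 2(n-1).$$
A \emph{$V$-circuit} of $\Gamma$ is a closed path $(x_0,\dots,x_r,x_0)$ with $x_i\in V_i$ for all $i$. More generally, given a morphism $\psi:\Delta\to\Gamma$, a $V$-circuit of $\Delta$ is a closed path $(x_0,\dots,x_r,x_0)$ in $\Delta$ with $\psi(x_i)\in V_i$ for all $i$. Since the $V_i$ are disjoint, such a path is a circuit of length less than $2n$.

The following proposition is the core of the paper. It is proved in Sections~\ref{section:labelings}--\ref{section:all}.

\begin{prop}\label{prop:key}
Let $V$ be a pattern in a finite $n$-complete geometry $\Gamma$. Let $\psi:\Delta\to\Gamma$ be a morphism, where $\Delta$ is finite and has no $V$-circuit. Then there exist a finite $n$-complete geometry $\Gamma'$, a locally surjective epimorphism $\pi:\Gamma'\to\Gamma$ and a morphism $\psi':\Delta\to\Gamma'$ such that $\pi\circ\psi'=\psi$ and $\Gamma'$ has no $V$-circuit.
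\end{prop}

A compactness argument allows us to apply this to a profinite $\Delta$.

\begin{lemma}\label{lemma:approx}
Let $V$ be a pattern in a finite geometry $\Gamma$, let $\Delta$ be a profinite partial $n$-gon, and let $\psi:\Delta\to\Gamma$ be a continuous morphism. Then $\psi$ factors continuously through a finite geometry without $V$-circuits.
\end{lemma}
\proof
Fix a metric on $\Delta$. For each $j\geq1$, partition $\Delta$ into finitely many nonempty clopen sets of diameter less than $1/j$, each contained in a fiber of $\psi$. These sets form a finite geometry $\Delta_j$, two of them being incident if they contain incident elements. The morphism $\psi$ factors continuously through $\Delta_j$.

Suppose that each $\Delta_j$ has a $V$-circuit. Then for each $j$ there are elements $x_i,y_i\in\psi^{-1}(V_i)$, at metric distance less than $1/j$, with $y_i$ incident with $x_{i+1}$ (indices modulo $r+1$). Let $j$ tend to infinity and pass to a subsequence along which all these elements converge. The incidence relation and the sets $\psi^{-1}(V_i)$ are closed, so the limit is a $V$-circuit of $\Delta$. A partial $n$-gon has no such circuit. \qed

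\begin{cor}\label{cor:step}
Let $\Gamma$ be a finite $n$-complete geometry, $\Delta$ a profinite partial $n$-gon and $\psi:\Delta\to\Gamma$ a continuous morphism. Then there exist a finite $n$-complete geometry $\Gamma'$, a locally surjective epimorphism $\pi:\Gamma'\to\Gamma$ and a continuous morphism $\psi':\Delta\to\Gamma'$ such that $\pi\circ\psi'=\psi$ and no circuit of $\Gamma$ of length less than $2n$ lifts to a closed path of $\Gamma'$.
\end{cor}
\proof
There are finitely many such circuits in $\Gamma$, and we treat them in turn. To treat $(x_0,\dots,x_r,x_0)$, let $V_i$ be the preimage of $x_i$ in the geometry constructed so far, and apply Lemma~\ref{lemma:approx} and Proposition~\ref{prop:key}. After this step the circuit has no closed lift. This remains true after the later steps, since morphisms send closed paths to closed paths. \qed

\section{Labelings}\label{section:labelings}

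A \emph{labeling} $\Lambda$ of a geometry $\Gamma$ assigns to each element $x$ a nonempty finite set $\Lambda_x$ of \emph{labels}, and to each flag $\{x,y\}$ a relation between $\Lambda_x$ and $\Lambda_y$, called \emph{compatibility}. We require that every label of $x$ is compatible with some label of $y$, and vice versa. If all these relations are bijections, this is the familiar description of a covering graph by permutation voltages.

Let $\Gamma^\Lambda$ be the geometry whose elements are the pairs $(x,\lambda)$ with $\lambda\in\Lambda_x$. The type of $(x,\lambda)$ is that of $x$. Two pairs $(x,\lambda)$ and $(y,\mu)$ are incident if $\{x,y\}$ is a flag and $\lambda$ is compatible with $\mu$. The projection $\Gamma^\Lambda\to\Gamma$ is a locally surjective epimorphism. In particular every path can be lifted starting from any label of either of its ends.

A path from $x$ to $y$ \emph{joins} $\lambda\in\Lambda_x$ to $\mu\in\Lambda_y$ if it lifts to a path from $(x,\lambda)$ to $(y,\mu)$. It is \emph{free} if it joins every label of $x$ to every label of $y$.

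\begin{lemma}\label{lemma:free}
A path which contains a free subpath is free.
\end{lemma}
\proof
Starting from the given labels at the two ends, lift the path as far as the two ends of the subpath. The subpath joins the two labels so obtained. \qed

\section{The circuits through one flag}\label{section:one}

In this section and the next, $\Gamma$, $V$, $\Delta$ and $\psi$ are as in Proposition~\ref{prop:key}.

\textbf{Sketch of proof.} Two antipodal elements of a $V$-circuit are connected by its two halves. To remove the circuit while keeping the diameter, we want each pair of labels of these elements to be joined by one half but not by both. We use sets as labels. One half will test that the first set is contained in the second, and the other half that it is not (Section~\ref{section:sets}). This may obstruct paths which change direction inside the pattern. We repair this by a squaring operation which trades `and' for `or' (Section~\ref{section:turns}). Finally we take the product of the resulting labelings, one for each flag closing a $V$-circuit (Section~\ref{section:all}).

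\subsection{Setting}

The \emph{closing flag} of a $V$-circuit $(x_0,\dots,x_r,x_0)$ of $\Gamma$ is $\{x_r,x_0\}$. Fix a closing flag $f=\{z,s\}$, with $s\in V_0$ and $z\in V_r$. Let $C_f$ be the geometry formed by the elements and flags of all $V$-circuits with closing flag $f$.

Each flag of $C_f$ connects $V_i$ with $V_{i+1}$ for a unique $i\in\{0,\dots,r\}$, where $V_{r+1}:=V_0$. We call $i$ its \emph{level}, and direct the flag from $V_i$ to $V_{i+1}$. The only flag of level $r$ is $f$.

A \emph{turn} is a path $(x,y,x')$ in $C_f$ whose two flags have the same level. Here $x=x'$ is allowed. A path in $C_f$ containing no turn is a directed path or the reverse of one.

Let $a$ and $b$ be elements of $C_f$.
\begin{itemize}
\item An \emph{inner path} from $a$ to $b$ is a directed path in $C_f$ from $a$ to $b$, possibly of length zero, which does not use $f$. We write $a\leq b$ if one exists. This is a partial order with least element $s$ and greatest element $z$.
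\item An \emph{outer path} from $a$ to $b$ consists of the reverse of an inner path from $s$ to $a$, followed by the step from $s$ to $z$, followed by the reverse of an inner path from $b$ to $z$. Outer paths exist for all $a$ and $b$.
\end{itemize}
Suppose that $a\leq b$, with $a\in V_i$ and $b\in V_j$. Then an inner path from $a$ to $b$ uses each of the levels $i,\dots,j-1$ once, and an outer path uses each of the other levels once. In particular their lengths add up to $r+1$.

We call a labeling $\Lambda$ of $C_f$ \emph{admissible} if it has the following three properties.
\begin{itemize}
\item[(A1)] No $V$-circuit of $C_f$ lifts to a closed path.
\item[(A2)] For all distinct elements $a,b$ of $C_f$ and all $\lambda\in\Lambda_a$, $\mu\in\Lambda_b$, at least one of the following holds.
\begin{itemize}
\item[(In)] We have $a\leq b$, and every inner path from $a$ to $b$ joins $\lambda$ to $\mu$.
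\item[(Out)] Every outer path from $a$ to $b$ joins $\lambda$ to $\mu$.
\end{itemize}
\item[(A3)] One can choose a label $\lambda(x)\in\Lambda_{\psi(x)}$ for each element $x$ of $\Delta$ with $\psi(x)\in C_f$, such that $\lambda(x)$ and $\lambda(y)$ are compatible whenever $\{x,y\}$ is a flag of $\Delta$ mapped to a flag of $C_f$.
\end{itemize}

\subsection{Labeling by sets}\label{section:sets}

\begin{lemma}\label{lemma:sets}
The geometry $C_f$ has an admissible labeling.
\end{lemma}
\proof
Let $A$ be the set of elements of $\Delta$ together with one new symbol $*$, and put $q:=|A|$. Let $\Omega$ be the disjoint union of $A$, a set $B$ of size $q$, and one further element.

A label of $a\in C_f$ is a family $S=(S^u)$ of nonempty proper subsets of $\Omega$, indexed by the elements $u$ of $C_f$, such that
$$|S^u|>q\quad\Longleftrightarrow\quad u\leq a .$$
We write $S\subseteq T$ if $S^u\subseteq T^u$ for all $u$. On a flag other than $f$, directed from $a$ to $b$, the labels $S\in\Lambda_a$ and $T\in\Lambda_b$ are compatible if $S\subseteq T$. On the flag $f$, the labels $S\in\Lambda_s$ and $T\in\Lambda_z$ are compatible if $S\not\subseteq T$.

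We make three observations, valid whenever $a\leq b$.
\begin{enumerate}[(i)]
\item \emph{If $T\in\Lambda_b$ and $\omega\in T^u$, then there is an $S\in\Lambda_a$ with $S\subseteq T$ and $\omega\in S^u$.} For $v\leq a$ take $S^v=T^v$. For the other $v$ take a one-element subset of $T^v$, namely $\{\omega\}$ if $v=u$.
\item \emph{If $S\in\Lambda_a$ and $\omega\in\Omega\setminus S^u$, then there is a $T\in\Lambda_b$ with $S\subseteq T$ and $\omega\notin T^u$.} For $v\not\leq b$ take $T^v=S^v$. For $v\leq b$ remove from $\Omega$ one element outside $S^v$, namely $\omega$ if $v=u$. This leaves $2q>q$ elements.
\item \emph{If $a\neq b$, $S\in\Lambda_a$, $T\in\Lambda_b$ and $S\subseteq T$, then every inner path from $a$ to $b$ joins $S$ to $T$.} Give an intermediate element $x$ the family whose $v$-component is $T^v$ if $v\leq x$, and $S^v$ otherwise. This is a label of $x$ because $a\leq x\leq b$. These labels increase along the path from $S$ to $T$.
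\end{enumerate}

We check that $\Lambda$ is a labeling. For the flags other than $f$ this follows from (i) and (ii). Each $\Lambda_a$ is nonempty and invariant under the permutations of $\Omega$. So it contains labels whose $s$-component contains a given $\omega$, and labels whose $s$-component does not. This gives the requirement for $f$.

A closed lift of a $V$-circuit would give labels $S_0\subseteq\dots\subseteq S_r$ with $S_0\not\subseteq S_r$. This proves (A1).

For (A2), let $a\neq b$, $S\in\Lambda_a$ and $T\in\Lambda_b$. If $S\subseteq T$, then $|T^a|\geq|S^a|>q$. Hence $a\leq b$, and (In) holds by (iii). Otherwise choose $u$ and $\omega\in S^u\setminus T^u$. By (i) there is an $S'\in\Lambda_s$ with $S'\subseteq S$ and $\omega\in (S')^u$. By (ii) there is a $T'\in\Lambda_z$ with $T\subseteq T'$ and $\omega\notin (T')^u$. Here we take $S'=S$ if $a=s$, and $T'=T$ if $b=z$. The labels $S'$ and $T'$ are compatible on $f$, so (Out) follows from (iii).

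For (A3), let $x$ be an element of $\Delta$ with $\psi(x)\in C_f\cap V_i$. Let $A_x\subseteq A$ consist of $*$ and of all $x_0$ for which $\Delta$ has a path $(x_0,\dots,x_i=x)$ with $\psi(x_h)\in V_h$ for all $h$. Define
$$\lambda(x)^u:=\begin{cases} A_x\cup B & \text{if } u\leq\psi(x),\\ A_x & \text{otherwise.}\end{cases}$$
As $1\leq|A_x|\leq q$, this is a label of $\psi(x)$.

Let $\{x,y\}$ be a flag of $\Delta$ mapped to a flag of $C_f$. If the image is not $f$ and is directed from $\psi(x)$ to $\psi(y)$, then $A_x\subseteq A_y$ and $\psi(x)\leq\psi(y)$. So $\lambda(x)\subseteq\lambda(y)$. If $\psi(x)=s$ and $\psi(y)=z$, then $x\in A_x$, while $x\notin A_y$ because $\Delta$ has no $V$-circuit. So $\lambda(x)\not\subseteq\lambda(y)$. In both cases the labels are compatible. \qed

\subsection{Making the turns free}\label{section:turns}

Let $\Lambda$ be a labeling of $C_f$ and let $i$ be a level. Define a new labeling $\Lambda[i]$ with label sets $\Lambda_a\times\Lambda_a$, as follows.
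\begin{itemize}
\item On a flag of level $i$, two pairs are compatible if they are compatible in \emph{at least one} coordinate.
\item On any other flag, two pairs are compatible if they are compatible in \emph{both} coordinates.
\end{itemize}

\begin{lemma}\label{lemma:square}
If $\Lambda$ is admissible, then so is $\Lambda[i]$. Every turn of level $i$ is free for $\Lambda[i]$, and so is every path which is free for $\Lambda$.
\end{lemma}
\proof
A path $P$ joins $(\lambda_1,\lambda_2)$ to $(\mu_1,\mu_2)$ in each of the following two cases.
\begin{enumerate}[(a)]
\item It joins $\lambda_1$ to $\mu_1$ and also $\lambda_2$ to $\mu_2$.
\item It joins $\lambda_1$ to $\mu_1$ or $\lambda_2$ to $\mu_2$, and it contains a flag of level $i$.
\end{enumerate}
Case (a) is clear. In case (b), choose a step of $P$ of level $i$, and lift the remaining coordinate from both ends of $P$ as far as that step. This coordinate need not be compatible there, since the other one is.

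By (a), free paths stay free. Consider a turn $(x,y,x')$ of level $i$, with labels $(\lambda_1,\lambda_2)$ of $x$ and $(\mu_1,\mu_2)$ of $x'$. Choose labels $\nu_1,\nu_2\in\Lambda_y$ with $\nu_1$ compatible with $\lambda_1$ and $\nu_2$ compatible with $\mu_2$. Then $(\nu_1,\nu_2)$ is compatible with both given pairs. So the turn is free.

A $V$-circuit has exactly one flag of level $i$. Given a closed lift for $\Lambda[i]$, a coordinate which is compatible on that flag is a closed lift for $\Lambda$. This proves (A1). For (A3), use the labels $(\lambda(x),\lambda(x))$.

For (A2), let $a\neq b$ and consider labels of $a$ and $b$. If both coordinates satisfy (In), or both satisfy (Out), we apply (a). Otherwise one coordinate satisfies (In) and the other (Out). In particular $a\leq b$. Hence the level $i$ occurs either in all inner paths or in all outer paths from $a$ to $b$. By (b) we obtain (In) in the first case and (Out) in the second. \qed

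\begin{cor}\label{cor:one}
The geometry $C_f$ has an admissible labeling for which every turn is free.
\end{cor}
\proof
Start from Lemma~\ref{lemma:sets} and apply Lemma~\ref{lemma:square} successively for $i=0,\dots,r$. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{section:all}

Let $F$ be the set of closing flags of the $V$-circuits of $\Gamma$. If $F$ is empty we take $\Gamma'=\Gamma$, so assume that it is not.

For each $f\in F$, choose a labeling $\Lambda^f$ of $C_f$ as in Corollary~\ref{cor:one}. Extend it to $\Gamma$ by giving each element outside $C_f$ a single label, and by declaring all labels compatible on each flag which is not a flag of $C_f$.

\begin{lemma}\label{lemma:notfree}
Let $P$ be a path of positive length in $\Gamma$ which is not free for $\Lambda^f$. Then $P$ or its reverse is a directed path of $C_f$. In particular $P$ does not stammer, and it contains no flag of $F$ other than $f$.
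\end{lemma}
\proof
By Lemma~\ref{lemma:free}, all flags of $P$ belong to $C_f$ and $P$ contains no turn. The only flag of $C_f$ between $V_r$ and $V_0$ is $f$. \qed

\medskip
Let $\Lambda$ be the labeling with $\Lambda_x=\prod_{f\in F}\Lambda^f_x$, in which two labels are compatible if they are compatible in every coordinate. A path joins $\lambda=(\lambda^f)$ to $\mu=(\mu^f)$ if and only if it joins $\lambda^f$ to $\mu^f$ for every $f$.

Put $\Gamma':=\Gamma^\Lambda$. This is a finite geometry, and the projection $\pi:\Gamma'\to\Gamma$ is a locally surjective epimorphism. The labels provided by (A3), for the various $f$, define a morphism $\psi':\Delta\to\Gamma'$ lifting $\psi$.

A $V$-circuit of $\Gamma'$ would project to a $V$-circuit of $\Gamma$, with closing flag $f$ say. Its $f$-coordinate would then contradict (A1). So the following lemma completes the proof of the proposition.

\begin{lemma}
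The geometry $\Gamma'$ is $n$-complete.
\end{lemma}
\proof
Let $(a,\lambda)$ and $(b,\mu)$ be matching elements of $\Gamma'$. By Lemma~\ref{lemma:complete} we have to find a path of length $n-1$ from $a$ to $b$ which joins $\lambda$ to $\mu$.

If $d(a,b)<n-1$, then $d(a,b)\leq n-3$, and there is a stammering path of length $n-1$ from $a$ to $b$. By Lemma~\ref{lemma:notfree} it is free for every $\Lambda^f$, and we are done.

So let $d(a,b)=n-1$. In particular $a\neq b$. Choose a shortest path $P$ from $a$ to $b$. We may assume that, for some $g\in F$, it does not join $\lambda^g$ to $\mu^g$. By Lemma~\ref{lemma:notfree}, $P$ or its reverse is a directed path of $C_g$. As a shortest path, it uses $g$ at most once. After interchanging $(a,\lambda)$ and $(b,\mu)$ if necessary, $P$ is therefore an inner or an outer path from $a$ to $b$ in $C_g$.

In both cases $a\leq b$ in $C_g$. This is clear if $P$ is inner. If $P$ is outer, then (Out) fails for $\lambda^g$ and $\mu^g$, so (In) holds.

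Hence $C_g$ contains both an inner and an outer path from $a$ to $b$. Each has length at least $d(a,b)=n-1$, and their lengths add up to $r+1\leq2(n-1)$. It follows that $r+1=2(n-1)$ and that both have length $n-1$. Let $Q$ be such an inner path. Its elements lie in consecutive sets $V_i,V_{i+1},\dots,V_{i+n-1}$, with $i+n-1\leq r$.

If $Q$ joins $\lambda$ to $\mu$, we are done. Otherwise there is an $f\in F$ for which $Q$ does not join $\lambda^f$ to $\mu^f$. By Lemma~\ref{lemma:notfree} the path $Q$ lies in $C_f$, and there it is again an inner path from $a$ to $b$. So (In) fails for $\lambda^f$ and $\mu^f$, and (Out) holds.

Let $R$ be an outer path from $a$ to $b$ in $C_f$. It has length $r+1-(n-1)=n-1$, and it joins $\lambda^f$ to $\mu^f$. As it contains the flag $f$, Lemma~\ref{lemma:notfree} shows that it is free for every $\Lambda^{f'}$ with $f'\neq f$. Hence $R$ joins $\lambda$ to $\mu$. \qed

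\section{Proof of the Main Results and the Main Corollaries}

Let $\Delta$, $\Gamma_j$ and $\psi_j$ be as in the second Main Result.

\subsection{The tower}\label{section:tower}

We first enlarge the given family of morphisms. Let $\Theta$ be the geometry with points $p_0,p_1,p_2$ and lines $l_0,l_1,l_2$ in which all point-line pairs except $(p_0,l_0)$ are incident. It has diameter $3$, so it is $n$-complete. Each of its elements lies in at least two flags.

Let $X$ be a clopen set of points of $\Delta$ and $Y$ a clopen set of lines, both possibly empty, with no flag between them. Send $X$ to $p_0$, the other points to $p_1$, $Y$ to $l_0$ and the other lines to $l_1$. This defines a continuous morphism $\psi_{X,Y}:\Delta\to\Theta$.

A compact metrizable space has only countably many clopen subsets. So after enlarging and renumbering the family, we may assume that every $\psi_{X,Y}$ occurs among the $\psi_j$, and that $\Gamma_j=\Theta$ for infinitely many $j$.

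We now define finite $n$-complete geometries $\Pi_j$ and continuous morphisms $\iota_j:\Delta\to\Pi_j$. Let $\Pi_0$ be a single flag, and $\iota_0$ the unique morphism. Given $\Pi_{j-1}$ and $\iota_{j-1}$, apply Corollary~\ref{cor:step} to the morphism
$$(\iota_{j-1},\psi_j):\Delta\to\Pi_{j-1}\times\Gamma_j ,$$
whose target is $n$-complete by Lemma~\ref{lemma:complete}. This gives $\Pi_j$, a locally surjective epimorphism $\Pi_j\to\Pi_{j-1}\times\Gamma_j$, and a lift $\iota_j$. Composing with the projections, we obtain locally surjective epimorphisms $\Pi_j\to\Pi_{j-1}$ and $\Pi_j\to\Gamma_j$.

Let $\Pi$ be the inverse limit of the $\Pi_j$. Its elements are the sequences $x=(x_j)$ with $x_j\in\Pi_j$ mapped to $x_{j-1}$. Two sequences are incident if they are incident in every coordinate. With the product topology, $\Pi$ is a profinite geometry.

\subsection{The limit}

\begin{prop}\label{prop:limit}
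The geometry $\Pi$ is a compact generalized $n$-gon. Its point set, its line set and all the sets $\Pi(x)$ are Cantor sets. The projections $\Pi\to\Pi_j$ are continuous locally surjective epimorphisms.
\end{prop}
\proof
The maps in the tower are surjective, so $\Pi\to\Pi_j$ is surjective on elements. The set $\Pi(x)$ is the inverse limit of the finite nonempty sets $\Pi_j(x_j)$ along surjective maps. So $\Pi\to\Pi_j$ is locally surjective, and hence an epimorphism.

Whenever $\Gamma_j=\Theta$, each fiber of $\Pi_j(x_j)\to\Pi_{j-1}(x_{j-1})$ has at least two elements. As this happens infinitely often, $\Pi(x)$ has no isolated points. So it is a Cantor set. Every element of $\Pi$ lies in some $\Pi(x)$, so the point set and the line set are Cantor sets as well.

Let $x$ and $y$ be matching elements. The paths of length $n-1$ from $x_j$ to $y_j$ form a nonempty finite set, and these sets form an inverse system. Its limit is nonempty and consists of paths from $x$ to $y$. By Lemma~\ref{lemma:complete}, $\Pi$ is $n$-complete.

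Finally, suppose that $\Pi$ has a circuit of length less than $2n$. For large $j$ its elements have distinct images in $\Pi_{j-1}$. Then its image in $\Pi_{j-1}\times\Gamma_j$ is a circuit, and its image in $\Pi_j$ is a closed lift of that circuit. This contradicts the choice of $\Pi_j$. \qed

\subsection{Conclusion}

Let $\iota:=(\iota_j):\Delta\to\Pi$, and let $\phi_j$ be the composite $\Pi\to\Pi_j\to\Gamma_j$. Then $\iota$ is a continuous morphism, $\phi_j$ is a continuous locally surjective epimorphism, and $\phi_j\circ\iota=\psi_j$.

In particular every $\psi_{X,Y}$ factors through $\iota$. The maps $\psi_{X,\emptyset}$ and $\psi_{\emptyset,Y}$ separate the elements of $\Delta$, so $\iota$ is injective. Let $p$ and $l$ be a non-incident point and line of $\Delta$. As incidence is closed, they have clopen neighborhoods $X$ and $Y$ with no flag between them. Their images under $\psi_{X,Y}$ are not incident, so neither are $\iota(p)$ and $\iota(l)$. Hence $\iota$ is an embedding.

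With Proposition~\ref{prop:limit}, this proves the second Main Result. The first is the case where $\Delta$ is empty.

The conditions in the first Main Corollary are necessary, because embeddings preserve circuits and epimorphisms do not increase the diameter. They are sufficient by the second Main Result. For the first statement take each $\Gamma_j$ to be a single flag, and for the second take $\Delta$ to be empty.

For the second Main Corollary, let $\Delta_1,\Delta_2,\dots$ be the finite partial $n$-gons up to isomorphism, and form their disjoint union. Take the one-point compactifications of its discrete point set and line set, and declare the two new elements to be incident with each other only. Every sequence of distinct flags converges to the new flag, so the result is a profinite partial $n$-gon $\Delta$.

Let the $\Gamma_j$ run through the finite generalized $k$-gons with $3\leq k\leq n$. If $k<n$, let $\psi_j$ map $\Delta$ to a flag. If $k=n$, then $\Gamma_j$ is isomorphic to some $\Delta_i$. In that case let $\psi_j$ be such an isomorphism on the clopen part $\Delta_i$, and let it map the rest of $\Delta$ to a flag. The polygon given by the second Main Result then satisfies (a), (b) and (c). \qed

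\begin{thebibliography}{99}

\bibitem{Ber-Kap:12} A. Berenstein and M. Kapovich, Affine buildings for dihedral groups, \emph{Geom. Dedicata} \textbf{156} (2012), 171--207.

\bibitem{Bod-Kra:95} R. B\"odi and L. Kramer, On homomorphisms between generalized polygons, \emph{Geom. Dedicata} \textbf{58} (1995), 1--14.

\bibitem{Bur-Spa:87} K. Burns and R. Spatzier, On topological Tits buildings and their classification, \emph{Publ. Math. IH\'ES} \textbf{65} (1987), 5--34.

\bibitem{Fei-Hig:64} W. Feit and G. Higman, The nonexistence of certain generalized polygons, \emph{J. Algebra} \textbf{1} (1964), 114--131.

\bibitem{Gra-Mal:00} R. Gramlich and H. Van Maldeghem, Epimorphisms of generalized polygons, Part 1: Geometrical characterizations, \emph{Des. Codes Cryptogr.} \textbf{21} (2000), 99--111.\bibitem{Gru:88} T. Grundh\"ofer, Compact disconnected planes, inverse limits and homomorphisms, \emph{Monatsh. Math.} \textbf{105} (1988), 261--277.

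\bibitem{GKMW:12} T. Grundh\"ofer, L. Kramer, H. Van Maldeghem and R. M. Weiss, Compact totally disconnected Moufang buildings, \emph{Tohoku Math. J.} \textbf{64} (2012), 333--360.

\bibitem{Gru-Mal:90} T. Grundh\"ofer and H. Van Maldeghem, Topological polygons and affine buildings of rank three, \emph{Atti Sem. Mat. Fis. Univ. Modena} \textbf{38} (1990), 459--479.

\bibitem{Kna:90} N. Knarr, The nonexistence of certain topological polygons, \emph{Forum Math.} \textbf{2} (1990), 603--612.

\bibitem{Kra:94} L. Kramer, \emph{Compact polygons}, Dissertation, Universit\"at T\"ubingen, 1994.

\bibitem{Str:11} K. Struyve, On epimorphisms of spherical Moufang buildings, arXiv preprint, 2011.

\bibitem{Tit:76} J. Tits, Non-existence de certains polygones g\'en\'eralis\'es, I and II, \emph{Invent. Math.} \textbf{36} (1976), 275--284, and \textbf{51} (1979), 267--269.

\bibitem{Tit:77} J. Tits, Endliche Spiegelungsgruppen, die als Weylgruppen auftreten, \emph{Invent. Math.} \textbf{43} (1977), 283--295.

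\bibitem{Mal:98} H. Van Maldeghem, \emph{Generalized Polygons}, Monographs in Mathematics \textbf{93}, Birkh\"auser, Basel, 1998.

\bibitem{Wei:79} R. M. Weiss, The nonexistence of certain Moufang polygons, \emph{Invent. Math.} \textbf{51} (1979), 261--266.

\end{thebibliography}

\end{document}
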